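\documentclass[a4paper,10pt]{amsproc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmA}{Main result}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\el}{\mathfrak{l}}
\newcommand{\te}{\mathfrak{t}}
\newcommand{\ce}{\mathfrak{c}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rank}{rank}
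\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Commuting integrals for filtrations of Lie algebras]{Commuting algebraic and rational integrals for filtrations of Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bogoyavlenski conjectured that integrable Euler equations on a Lie algebra $\g_0$ remain integrable when they are extended along a filtration $\g_0\subset\dots\subset\g_n=\g$. For compact $\g$, Jovanovi\'c, \v Sukilovi\'c and Vukmirovi\'c proved this in the noncommutative sense. We prove commutative integrability, by algebraic integrals, for every filtration of compact Lie algebras. We then show that the integrals can be taken rational for a large class of filtrations. Its steps may be any tensor product embeddings of classical algebras, any embeddings of $\su(2)$, or any embeddings into classical algebras in which each simple ideal avoids finitely many small representations.
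\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G_0\subset G_1\subset\dots\subset G_n=G$ are compact connected Lie groups with Lie algebras
\begin{align}\label{filtration}
\g_0\subset\g_1\subset\dots\subset\g_n=\g.
\end{align}
An invariant scalar product $\langle\cdot,\cdot\rangle$ identifies each $\g_i$ with its dual, and $x_i=\pr_{\g_i}x$ is the orthogonal projection of $x\in\g$. Given a symmetric operator $A_0$ on $\g_0$ and real numbers $s_i$, Bogoyavlenski \cite{B} considered the Euler equations
\begin{align}\label{euler}
\dot x=[x,A(x)],\qquad A(x)=A_0(x_0)+\sum_{i=1}^n s_i(x_i-x_{i-1}).
\end{align}
With respect to the Lie--Poisson bracket $\{f,g\}(x)=-\langle x,[\nabla f(x),\nabla g(x)]\rangle$, their Hamiltonian is
\begin{align}\label{ham}
H=\frac12\langle A_0(x_0),x_0\rangle+\frac12\sum_{i=1}^n s_i\big(|x_i|^2-|x_{i-1}|^2\big).
\end{align}
The component $x_0$ satisfies the closed system
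\begin{align}\label{euler0}
\dot x_0=[x_0,A_0(x_0)].
\end{align}
Bogoyavlenski conjectured that complete integrability passes from \eqref{euler0} to \eqref{euler}. In the commutative (Liouville) sense, this asks for
\[
\mathbf a(\g)=\frac12(\dim\g+\rank\g)
\]
independent integrals in involution.

Jovanovi\'c, \v Sukilovi\'c and Vukmirovi\'c \cite{JSV} proved the noncommutative form of the conjecture, with polynomial integrals. By \cite{BJ} this gives commuting integrals of class $C^\infty$, which are built from cut-off functions. To find commuting integrals of an algebraic nature, one needs a complete commutative set of $\Ad_{G_{i-1}}$--invariant functions on each $\g_i$.

Polynomial sets of this kind are known for special pairs. These are symmetric pairs (Mikityuk \cite{Mik}, see also \cite{PY1}), centralizers \cite{MF,Bo,JSV}, diagonal subalgebras \cite{CFR,Jo}, multiplicity free and almost multiplicity free subalgebras \cite{Th,JSV,JSV2}, and the isotropy algebras related to symmetric pairs that are reviewed in \cite{JSV}. Over $\mathbb C$, Panyushev and Yakimova also treated fixed subalgebras of many periodic automorphisms \cite{PY2}. They showed in \cite{PY3} that the integrals proposed by Bogoyavlenski need not commute. The recent papers \cite{Fe,JMMZZ} concern noncommutative integrability. We know of no published construction for an arbitrary pair, nor, apart from cases of small dimension, for tensor product embeddings or irreducible embeddings of $\su(2)$.

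Our first result has no restriction on the filtration (Section~\ref{sec3}). By an \emph{algebraic function} we mean a real analytic function $f$ on a domain in $\g$ that satisfies a nontrivial polynomial equation $P(x,f(x))=0$.

\begin{thmA}\label{main1}
Let \eqref{filtration} be arbitrary, and let \eqref{euler0} have $\mathbf a(\g_0)$ independent commuting polynomial integrals. Then every point of an open dense subset of $\g$ has a neighbourhood, invariant under the flow \eqref{euler}, on which \eqref{euler} has $\mathbf a(\g)$ independent commuting algebraic integrals.
\end{thmA}

These integrals may be multivalued when continued over $\g$. Our second result gives single-valued ones. For an irreducible complex representation $W$ of a compact semisimple Lie algebra $\s$, let $\g_W$ be the compact algebra $\so(W)$, $\spp(W)$ or $\su(W)$, according as $W$ is orthogonal, symplectic or not self-dual. For simple $\s$, call $W$ \emph{admissible} if $W$ is trivial, or $\s=\g_W$, or
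\[
\dim\s-\rank\s\le\rank\g_W.
\]
Every $W$ with $\dim W\ge2(\dim\s-\rank\s)$ is admissible. Thus each $\s$ has only finitely many inadmissible representations, and $\su(2)$ has none.

\begin{thmA}\label{main2}
Let \eqref{euler0} have $\mathbf a(\g_0)$ independent commuting rational integrals. Suppose that each pair $(\g_i,\g_{i-1})$ is symmetric or satisfies one of the following conditions.
\begin{enumerate}
\item[(I)] $\g_i$ is $\uu(N)$, $\su(N)$, $\so(N)$ or $\spp(N)$, and its defining representation restricts to a sum of admissible representations on every simple ideal of $\g_{i-1}$.
\item[(II)] $\g_i$ and $\s=[\g_{i-1},\g_{i-1}]$ are simple, and $\dim\s-\rank\s\le\rank\g_i$.
\item[(III)] $\g_i$ is arbitrary and $[\g_{i-1},\g_{i-1}]\cong\su(2)$.
\end{enumerate}
Then \eqref{euler} has $\mathbf a(\g)$ independent commuting real rational integrals.
\end{thmA}

Condition (I) includes all the tensor product pairs
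\begin{align}\label{tensor}
\begin{aligned}
&\su(k)\oplus\su(l)\subset\su(kl), &\quad& \so(k)\oplus\so(l)\subset\so(kl),\\
&\spp(k)\oplus\so(l)\subset\spp(kl), && \spp(k)\oplus\spp(l)\subset\so(4kl).
\end{aligned}
\end{align}
The proof occupies Sections~\ref{sec4} and \ref{sec5}. We do not settle the polynomial problem posed in \cite{JSV}. Our integrals may have poles or branch points, and we do not claim that their common levels are tori.

Both proofs start from the argument shift integrals on $\g_i$ and on $\g_{i-1}$. In general these are not $\Ad_{G_{i-1}}$--invariant, and the two sets do not commute with each other. We show that they do commute once they are made invariant by freezing some of them. In Section~\ref{sec3} this is done by the cross-section method of the theory of moving frames \cite{FO,HK}. In Section~\ref{sec4} we solve for the shift vector instead, which is an equivariant form of the St\"ackel transform, or coupling constant metamorphosis \cite{HGDR,SB}. We begin with the notion of completeness and the known results that will be used.

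\section{Complete commutative sets of invariants}\label{sec2}

Let $\kk\subset\g$ be compact Lie algebras, let $K$ be the connected subgroup corresponding to $\kk$, and put $y=\pr_\kk x$. The centralizer of $x$ in $\g$ is denoted by $\g(x)$. By $p_1,\dots,p_r$, $r=\rank\g$, we denote basic homogeneous invariants of $\g$. Functions on a subalgebra are lifted to $\g$ by the orthogonal projection, which is a Poisson map.

Put $\Lambda_x(\xi,\eta)=-\langle x,[\xi,\eta]\rangle$, and write $S^{\Lambda}$ for the skew-orthogonal complement of a subspace $S$. A function is $\ad_\kk$--invariant exactly when its gradient at each $x$ lies in
\[
\jj_x=\kk^{\Lambda_x}=[\kk,x]^\perp.
\]
Let $x$ be regular in $\g$ and $y$ regular in $\kk$. Then $\jj_x\cap\kk=\kk(y)$, and the kernel of $\Lambda_x$ on $\jj_x$ is $\jj_x\cap(\kk+\g(x))=\kk(y)+\g(x)$. With $\kappa=\dim(\kk\cap\g(x))$, the space $\jj_x$ has dimension $\dim\g-\dim\kk+\kappa$, and this kernel has dimension $\rank\g+\rank\kk-\kappa$. Hence every maximal isotropic subspace $B\subset\jj_x$ satisfies
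\begin{align}\label{m}
\dim B=\mathbf m(\g,\kk):=\mathbf a(\g)-\mathbf a(\kk)+\rank\kk,\qquad B\supset\g(x),\qquad B\cap\kk=\kk(y).
\end{align}

\begin{definition}
Commuting $\ad_\kk$--invariant functions form a \emph{complete commutative set for $(\g,\kk)$} if $\mathbf m(\g,\kk)$ of them are independent. Equivalently, their gradients span a maximal isotropic subspace of $\jj_x$ at a generic point. The pair $(\g,\kk)$ is \emph{rationally integrable} if it has such a set of real rational functions.
\end{definition}

By \eqref{m}, this is the notion of completeness used in \cite{JSV}. Rational integrability does not depend on the scalar product, and it passes to direct sums of pairs. The next lemma is the usual chain argument \cite{B,Th,JSV}.

\begin{lemma}\label{chain}
{\rm(i)} If $\kk\subset\h\subset\g$, then the union of complete commutative sets for $(\g,\h)$ and $(\h,\kk)$ is a complete commutative set for $(\g,\kk)$ on their common domain.

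{\rm(ii)} Complete commutative sets for all pairs $(\g_i,\g_{i-1})$, together with $\mathbf a(\g_0)$ independent commuting integrals of \eqref{euler0}, contain $\mathbf a(\g)$ independent commuting integrals of \eqref{euler}.
\end{lemma}

\begin{proof}
(i) An $\ad_\h$--invariant function commutes with every function lifted from $\h$. By \eqref{m}, the two spans of gradients meet in a space of dimension $\rank\h$. Finally, $\mathbf m(\g,\h)+\mathbf m(\h,\kk)-\rank\h=\mathbf m(\g,\kk)$.

(ii) Apply (i) to $0\subset\g_0\subset\dots\subset\g_n$ and note that $\mathbf m(\g,0)=\mathbf a(\g)$. A function on $\g_i$ commutes with $|x_j|^2$ for $j\ge i$. If it is $\ad_{\g_{i-1}}$--invariant, it commutes with the other terms of \eqref{ham} as well. So all the functions are integrals.
\end{proof}

\begin{theorem}[\cite{MF,Bo,JSV,Mik,CFR}]\label{known}
{\rm(a)} For $a\in\g$, the coefficients in $\lambda$ of $p_j(x+\lambda a)$, together with the invariants of $\g(a)$, form a complete commutative set for $(\g,\g(a))$. If $a$ is regular, $\mathbf a(\g)$ of these coefficients are independent.

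{\rm(b)} Let $\kk$ be the fixed subalgebra of an orthogonal involutive automorphism of $\g$. Then the coefficients of $p_j(y+\lambda(x-y))$, together with the invariants of $\kk$, form a complete commutative set for $(\g,\kk)$.

{\rm(c)} Let a semisimple $\kk$ be embedded diagonally in $\kk^t=\{(\xi_1,\dots,\xi_t)\}$, and let $z_1,\dots,z_t\in\R$ be distinct. Then the coefficients of the expansions at $\lambda=\infty$ of
\[
q\Big(\sum_i\frac{\xi_i}{\lambda-z_i}\Big),\qquad q\in\R[\kk]^K,
\]
form a complete commutative set for $(\kk^t,\kk)$.
\end{theorem}

Parts (a) and (b) can be found in \cite[Section 5]{JSV}. Part (c) is the completeness of the classical Gaudin integrals. Their independence is seen as in \cite[Proposition 1]{CFR}. Indeed, in the polar coefficients at $z_i$, $i<t$, the terms of highest degree in $\xi_t$ are nonzero multiples of the coefficients of $q(\xi_i+\lambda\xi_t)$. Together with the $q(\xi_t)$, they give $(t-1)\mathbf a(\kk)+\rank\kk$ independent polynomials, by (a).

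\begin{remark}\label{restr}
Let $\el\subset\g$ have maximal rank. When (a) or (b) is applied to $\el$, its basic invariants may be replaced by the restrictions $p_j|_\el$. Indeed, at a point of $\el$ that is regular in $\g$, both systems of gradients span the same Cartan subalgebra. On a line through a generic point, this excludes only finitely many values of $\lambda$. Also, in a chain, the invariants of the smaller algebra in (a) and (b) may be omitted, since by \eqref{m} the next complete set accounts for their gradients.
\end{remark}

\section{Algebraic commutative integrability}\label{sec3}

\begin{theorem}\label{alg}
Let $K\subset G$ be compact connected Lie groups. Every point $x^0$ of an open dense subset of $\g$ has an $\Ad_K$--invariant neighbourhood with $\mathbf m(\g,\kk)$ commuting $\Ad_K$--invariant algebraic functions that are independent at $x^0$.
\end{theorem}

We use the following form of the linear reduction of Lagrangian subspaces (cf.~\cite{We}). Note that $C+C'$ need not be isotropic.

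\begin{lemma}\label{linear}
Let $\Lambda$ be a skew-symmetric form on a finite-dimensional space $V$, and let $S\subset V$ be a subspace. If $C$ is maximal isotropic in $V$ and $C'$ is maximal isotropic in $S$, then $B=(C+C')\cap S^\Lambda$ is maximal isotropic in $S^\Lambda$.
\end{lemma}

\begin{proof}
Let $\xi_i\in C$, $\eta_i\in C'$ and $\xi_i+\eta_i\in S^\Lambda$ for $i=1,2$. Then
\[
\Lambda(\xi_1+\eta_1,\xi_2+\eta_2)=\Lambda(\xi_1+\eta_1,\xi_2)=\Lambda(\eta_1,\xi_2)=\Lambda(\eta_1,\xi_2+\eta_2)=0,
\]
so $B$ is isotropic. Both $C+C'$ and $S^\Lambda$ contain $\ker\Lambda$, and $C^\Lambda=C$. Therefore
\[
B^\Lambda=(C+C')^\Lambda+(S^\Lambda)^\Lambda=(C\cap (C')^\Lambda)+S.
\]
Write an element of $B^\Lambda\cap S^\Lambda$ as $\xi+\eta$ with $\xi\in C\cap(C')^\Lambda$ and $\eta\in S$. Then $\Lambda(\eta,C')=\Lambda(\xi+\eta,C')=0$. Hence $\eta\in C'$ and $\xi+\eta\in B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alg}]
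Fix regular elements $a\in\g$ and $b\in\kk$. Let $\Phi=(\Phi_1,\dots,\Phi_M)$ be the list of all coefficients of $p_j(x+\lambda a)$ and $q_j(y+\lambda b)$, where the $q_j$ are basic invariants of $\kk$. Let $d$ be the maximal rank of $d\Phi_x|_{[\kk,x]}$. By Theorem~\ref{known}(a), the following conditions hold on an open dense set:
\begin{itemize}
\item $x$ and $y$ are regular, and the $K$--orbit of $x$ is principal;
\item the gradients of the two groups of coefficients span maximal isotropic subspaces $C\subset\g$ and $C'\subset\kk$;
\item $d\Phi_x|_{[\kk,x]}$ has rank $d$.
\end{itemize}
Take $x^0$ in this set. Number the functions so that $d\Phi_1,\dots,d\Phi_d$ are independent on $[\kk,x^0]$, and put
\[
\Sigma=\{x\in\g\mid\Phi_j(x)=\Phi_j(x^0),\ j=1,\dots,d\}.
\]

Near $(e,x^0)\in K\times\g$, the map $(g,x)\mapsto(x,\Phi(\Ad_gx))$ has constant rank $\dim\g+d$, and its first $\dim\g+d$ components are independent. So the other components are analytic functions of these. It follows that for $x$ near $x^0$ there is $g$ near $e$ with $\Ad_gx\in\Sigma$, and that
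\begin{align}\label{inv}
f_i(x)=\Phi_i(\Ad_gx),\qquad \Ad_gx\in\Sigma,
\end{align}
does not depend on the choice of such $g$. The functions $f_i$ are analytic and $\ad_\kk$--invariant. The compact linear group $\Ad_K$ is algebraic. So, if the neighbourhoods are chosen semialgebraic, the graphs of the $f_i$ are semialgebraic. Hence the $f_i$ are algebraic functions \cite[Section 8.1]{BCR}.

Let $x\in\Sigma$ be near $x^0$. Since $f_i=\Phi_i$ on $\Sigma$, the vector $\nabla f_i-\nabla\Phi_i$ lies in the span $Z$ of $\nabla\Phi_1,\dots,\nabla\Phi_d$. Thus the span $B'$ of the $\nabla f_i(x)$ satisfies $B'+Z=C+C'$. Moreover, $B'\subset\jj_x$ and $Z\cap\jj_x=0$. Hence
\[
B'=(C+C')\cap\jj_x,
\]
which is maximal isotropic in $\jj_x$ by Lemma~\ref{linear}. So $\mathbf m(\g,\kk)$ of the $f_i$ are independent at $x^0$, and the brackets $\{f_i,f_j\}$ vanish on $\Sigma$. These brackets are $\ad_\kk$--invariant and $\Sigma$ meets all nearby orbits, so they vanish near $x^0$.

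Finally, the orbit of $x^0$ is principal. Hence the $f_i$ are functions of local analytic coordinates on the orbit space, and they extend to an invariant neighbourhood.
\end{proof}

\begin{proof}[Proof of Main result~\ref{main1}]
For $x^0$ in an open dense set, Theorem~\ref{alg} applies to each pair $(G_i,G_{i-1})$ at the projection $x_i^0$. It gives complete commutative sets on $\Ad_{G_{i-1}}$--invariant open sets $U_i\subset\g_i$. By \eqref{euler},
\[
\dot x_i=[x_i,A(x_{i-1})-s_ix_{i-1}],
\]
so $x_i$ moves in an orbit of $G_{i-1}$. Therefore the set $\{x\mid x_i\in U_i,\ i=1,\dots,n\}$ is invariant under the flow. Now apply Lemma~\ref{chain}(ii).
\end{proof}

\begin{remark}
Bogoyavlenski also allowed noncompact semisimple $\g$, with the Killing form nondegenerate on each $\g_i$. If the $\g_i$ are algebraic subalgebras, the construction \eqref{inv} applies without change. It gives commuting algebraic integrals near a generic point. Compactness is needed only for the extension to an invariant neighbourhood.
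\end{remark}

\section{The problem of rational commutative integrability}\label{sec4}

The functions \eqref{inv} can be multivalued because an orbit can meet $\Sigma$ several times. To avoid this, we treat the shift vector as an unknown and freeze the integrals that are linear in it.

Let $\kk=\s\oplus\kk'$ be a sum of ideals, with $\s\ne0$ semisimple. Put
\[
x_\s=\pr_\s x,\qquad N(x)=\{a\in\s\mid a\perp\g(x),\ a\perp\s(x_\s)\}.
\]

\begin{definition}
A \emph{shift family} for $(\g,\s,\kk')$ is a finite set of rational functions $F(x,a)$ on $\g\times\s$ with the following properties.
\begin{enumerate}
\item Each $F$ is homogeneous in $a$, and $F(\Ad_gx,\Ad_ga)=F(x,a)$ for $g\in K$.
\item For generic $a$, the $F(\cdot,a)$ form a complete commutative set for $(\g,\kk')$.
\item The set contains the functions $\langle a,\nabla p_j(x)\rangle$, $j=1,\dots,r$.
\end{enumerate}
\end{definition}

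\begin{theorem}\label{crit}
If $(\g,\s,\kk')$ has a shift family and $\dim N(x)\le1$ for generic $x$, then $(\g,\kk)$ is rationally integrable.
\end{theorem}

\begin{proof}
Let $d=\dim\s$, and let $q_j$ be basic homogeneous invariants of $\s$. Enlarge the shift family to a set $\mathcal F$ by adding $|a|^2$ and the coefficients of $q_j(x_\s+\lambda a)$. These coefficients include $q_j(a)$ and $\langle a,\nabla q_j(x_\s)\rangle$.

Call $(x,a)$ \emph{good} if $x$, $y$, $a$ are regular in $\g$, $\kk$, $\s$, all $F\in\mathcal F$ are defined at $(x,a)$, and the gradients in $x$ of the original and of the added functions span maximal isotropic subspaces $C\subset[\kk',x]^\perp$ and $C'\subset\s$, respectively. The good points form a nonempty Zariski open set, stable under rescaling of $a$. Apply Lemma~\ref{linear} with $V=[\kk',x]^\perp$ and $S=\s$. It shows that at a good point
\[
B=(C+C')\cap\jj_x
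\]
is maximal isotropic in $\jj_x$.

\smallskip
\emph{Step 1.} Let $\gamma=(\gamma_1,\dots,\gamma_d)$ be functions from $\mathcal F$, and let $a(x)$ be a smooth $K$--equivariant solution of $\gamma(x,a)=\mathrm{const}$. Suppose that at some $x$ the point $(x,a(x))$ is good and $\partial\gamma/\partial a$ is invertible. We claim that the gradients at $x$ of the invariant functions
\begin{align}\label{stackel}
F(x,a(x)),\qquad F\in\mathcal F,
\end{align}
span $B$.

Let $B'\subset\jj_x$ be their span, and let $Z$ be the span of the gradients of the components of $a(x)$. Differentiating $\gamma(x,a(x))=\mathrm{const}$ shows that $Z\subset C+C'$. The chain rule then gives $B'+Z=C+C'$, so $B=B'+(Z\cap\jj_x)$.

An element of $Z$ is the gradient of $\langle h,a(x)\rangle$ for a constant $h\in\s$. The derivative of this function along $[\xi,x]$, $\xi\in\s$, equals $\langle h,[\xi,a]\rangle$. So if the gradient lies in $\jj_x$, then $h\in\s(a)$. As $a$ is regular, $h$ is then a combination of the $\nabla q_j(a)$. The gradient is the same combination of the gradients of the functions $q_j(a(x))$, and hence lies in $B'$. Thus $B'=B$.

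\smallskip
\emph{Step 2.} At a generic point, the polynomial $K$--equivariant maps $\pr_\s\nabla p_j(x)$ and $\nabla q_j(x_\s)$ span the orthogonal complement of $N(x)$ in $\s$. Choose $d-1$ of them, $\phi_1,\dots,\phi_{d-1}$, that are generically independent. Let $v(x)\in\s$ be their vector product. It is equivariant, since $K$ is connected.

Fix a good point $(x^0,a^0)$ with $v(x^0)\ne0$ and $a^0\notin\R v(x^0)$, and put $c_j=\langle a^0,\phi_j(x^0)\rangle$. Let $u(x)$ be the rational equivariant map defined by $\langle u,\phi_j\rangle=c_j$ and $\langle u,v\rangle=0$. For small $\eps$, the system
\[
\langle a,\phi_j(x)\rangle=\eps c_j\quad(j=1,\dots,d-1),\qquad |a|^2=1
\]
has the nondegenerate equivariant solution
\begin{align}\label{aeps}
a_\eps(x)=\eps u(x)+\sqrt{1-\eps^2|u(x)|^2}\,\frac{v(x)}{|v(x)|}.
\end{align}
The plane spanned by $u(x^0)$ and $v(x^0)$ contains $a^0$, so all but finitely many directions in it are good. Hence $(x^0,a_\eps(x^0))$ is good for all small $\eps\ne0$. By Step 1, for these $\eps$ the functions $F(x,a_\eps(x))$ form a complete commutative set near $x^0$.

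\smallskip
\emph{Step 3.} We pass to the limit $\eps\to0$ by a device of Poincar\'e, also known from Ziglin's lemma \cite{Zi}. Let $\mathbb L$ be the field generated by $\R(\g)$ and $|v|$. Expand the functions $F(x,a_\eps(x))$ as Laurent series in $\mathbb L((\eps))$. Let $R$ be the $\R$--algebra generated by them and by $\eps^{\pm1}$. Derivatives in $x$ are taken coefficientwise. By Step 2, the elements of $R$ are $\ad_\kk$--invariant and commute, and $m=\mathbf m(\g,\kk)$ of them have independent differentials. The constant terms of the series in $R\cap\mathbb L[[\eps]]$ therefore form an algebra $R_0\subset\mathbb L$ of commuting invariants.

Choose $g_1,\dots,g_m\in R\cap\mathbb L[[\eps]]$ such that $dg_1\wedge\dots\wedge dg_m$ is nonzero and has the least possible order in $\eps$. We claim that the constant terms $g_i^0$ are algebraically independent. If not, let $P(g_1^0,\dots,g_m^0)=0$ be a relation of least degree. After renumbering, $\partial_1P(g_1^0,\dots,g_m^0)\ne0$. Replace $g_1$ by
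\[
\eps^{-1}P(g_1,\dots,g_m)\in R\cap\mathbb L[[\eps]].
\]
This multiplies the wedge product by $\eps^{-1}\partial_1P(g_1,\dots,g_m)$ and lowers its order, a contradiction. So $R_0$ contains $m$ independent functions.

If $\mathbb L=\R(\g)$, the proof is finished. Otherwise, let $f\mapsto\bar f$ be the automorphism of $\mathbb L$ over $\R(\g)$ that changes the sign of $|v|$. Extend it to $\mathbb L((\eps))$ by $\eps\mapsto-\eps$. By \eqref{aeps}, it sends $a_\eps$ to $-a_\eps$. Since each $F$ is homogeneous in $a$, it preserves $R$, and hence $R_0$. Every $f\in R_0$ is a root of $X^2-(f+\bar f)X+f\bar f$, whose coefficients lie in $R_0\cap\R(\g)$. So $R_0\cap\R(\g)$ also contains $m$ independent functions.
\end{proof}

\begin{remark}\label{explicit}
If $N(x)=0$ for generic $x$, no limit is needed. Take $d$ independent maps $\phi_j$ and generic constants $c_j$, and solve $\langle a,\phi_j(x)\rangle=c_j$ by Cramer's rule. By Step 1, the rational functions \eqref{stackel} form a complete commutative set.
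\end{remark}

\section{Commutative rational integrals}\label{sec5}

We now verify the two hypotheses of Theorem~\ref{crit}, starting with the bound on $N(x)$.

\subsection{Cartan subalgebras in general position}

\begin{proposition}\label{rank}
Let $\g$ be simple of rank $r$, and let $\s\subset\g$ be semisimple. Then $\dim N(x)\le1$ for generic $x$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\dim\s\le r+1$;
\item[(ii)] $\s$ is simple and $\dim\s-\rank\s\le r$.
\end{enumerate}
If $\dim\s\le r$, then $\pr_\s\g(x)=\s$ for generic $x$.
\end{proposition}

The proof is a count of dimensions of semialgebraic sets, based on the next lemma.

\begin{lemma}\label{count}
Let $\h$ be a compact simple Lie algebra of rank $\rho$, and let $0\ne a\in\h$. In the manifold of Cartan subalgebras of $\h$, the set
\[
\{\te\mid \te\perp a,\ \dim(\te\cap\h(a))=k\}
\]
has codimension at least $\rho+k$. The inequality is strict if $a$ is regular, $k\ge1$ and $\rho\ge2$.
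\end{lemma}

\begin{proof}
Fix $\te$ and move $a$ in its adjoint orbit $\mathcal O$ instead; this does not change the codimension. For $b\in\mathcal O$, the space $\mathfrak z=\te\cap\h(b)$ is an intersection of root hyperplanes. There are finitely many of these, so we may fix $\mathfrak z$, with $\dim\mathfrak z=k$. Let $\el$ be its centralizer.

The fixed point set $\mathcal O\cap\el$ of the torus $\exp\mathfrak z$ is a submanifold with tangent space $[\el,b]$ at $b$. Since $\mathcal O$ spans $\h$, no nonzero element of $\mathfrak z$ acts trivially on $\mathcal O$. As $\mathcal O$ is connected, $\mathfrak z$ acts faithfully on the normal space at $b$. So this submanifold has codimension at least $2k$.

If $a$ is regular, then $\h(b)\subset\el$, and the codimension is $\dim\h-\dim\el$. For a suitable base, exactly $k$ simple roots are not roots of $\el$. If $k\ge1$, the highest root is not a root of $\el$ either, and it is not simple when $\rho\ge2$. In that case the codimension is at least $2k+2$.

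Finally, $h\in\te$ is orthogonal to $[\el,b]$ only if $[h,b]=0$. So at the points where $\te\cap\h(b)=\mathfrak z$, the restriction of $\pr_\te$ to $\mathcal O\cap\el$ has rank $\rho-k$. The condition $b\perp\te$ therefore adds at least $\rho-k$ to the codimension.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rank}]
Put $d=\dim\s$ and $\rho=\rank\s$. By semicontinuity, it is enough to find one point $x$ with the required property such that $x$ and $x_\s$ are regular.

\smallskip
\emph{Step 1.} Let $X\subset\g\setminus\{0\}$ be semialgebraic, and count the pairs $(\te,a)$ with $a\in X$ and $a\perp\te$. By Lemma~\ref{count}, a generic Cartan subalgebra $\te\subset\g$ satisfies
\begin{align}\label{generic}
\dim(X\cap\te^\perp)\le\dim X-r,
\end{align}
where a negative bound means that the set is empty. Fix such a $\te$ for $X=\s\setminus\{0\}$ and for the set of nonzero singular elements of $\s$. We may also assume that $\pr_\s\te$ contains regular elements of $\s$.

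By \eqref{generic}, the space $E=\s\cap\te^\perp$ has dimension $e=\max(0,d-r)$. For regular $x\in\te$ we have $N(x)\subset E$. This proves (i) and the last assertion.

In case (ii) we may now assume $2\le e\le\rho$. By \eqref{generic}, the nonzero elements of $E$ that are singular in $\s$ form a set of dimension at most $e-1$. From now on, orthogonal complements are taken in $\s$, so that $\pr_\s\te=E^\perp$. Let $c$ be the least dimension of $E\cap\s(z)^\perp$ over the regular elements $z\in E^\perp$. It is attained on a dense open set $O\subset E^\perp$, and we must show that $c\le1$.

Suppose that $c\ge2$. For $z\in O$, put
\[
\ce=\s(z),\qquad P=E\cap\ce^\perp,\qquad Q=\ce\cap E^\perp.
\]
Then $\dim P=c$ and $\dim Q=\rho-e+c\ge c$. The fibres of the map $z\mapsto\ce$ are open in the spaces $Q$. So its image $Y$ has dimension
\[
\dim Y=(d-e)-(\rho-e+c)=d-\rho-c.
\]

\smallskip
\emph{Step 2.} We show that for each $\ce\in Y$ there is a nonzero $a\in P$ with
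\begin{align}\label{stab}
\dim(\ce\cap\s(a))\ge c-1.
\end{align}
For $h\in Q$, consider the operator $T_h=\ad_z^{-1}\ad_h$ on $\ce^\perp$. It acts on the real root plane of a root $\alpha$ as the scalar $\alpha(h)/\alpha(z)$. So the $T_h$ are symmetric and commute.

Let $w\in E^\perp$. The spaces $\s(z+tw)\cap E^\perp$ have constant dimension for small $t$, so they contain a smooth curve $h(t)$ with $h(0)=h$. Differentiating at $t=0$ gives $\dot h\in E^\perp$ and $[z,\dot h]=[h,w]$. Hence, for $a\in P$,
\[
0=\langle\dot h,a\rangle=\langle w,T_ha\rangle.
\]
As $w$ is arbitrary, $T_ha\in E$. So all the $T_h$ preserve $P$, and they have a common eigenvector $a\in P$. Its eigenvalue is a linear form on $Q$, whose kernel commutes with $a$. This proves \eqref{stab}.

\smallskip
\emph{Step 3.} Consider the pairs $(\ce,a)$ with $\ce\in Y$ and $0\ne a\in E\cap\ce^\perp$ that satisfy \eqref{stab}. By Step 2, they form a set of dimension at least $d-\rho-c+1$.

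Now project this set to $E$, and apply Lemma~\ref{count} to $\s$. The manifold of Cartan subalgebras of $\s$ has dimension $d-\rho$. So the fibres have dimension at most $d-2\rho-c+1$, and at most $d-2\rho-c$ over regular $a$. The singular $a\in E$ form a set of dimension at most $e-1$. Hence the whole set has dimension at most
\[
e+d-2\rho-c\le d-\rho-c.
\]
This contradiction completes the proof.
\end{proof}

\subsection{Subalgebras with few roots}

\begin{theorem}\label{small}
Let $\g$ be simple, and let $\s=[\kk,\kk]$ satisfy condition {\rm(i)} or {\rm(ii)} of Proposition~\ref{rank}. Then $(\g,\kk)$ is rationally integrable.
\end{theorem}

\begin{proof}
If $\kk$ is abelian, apply Theorem~\ref{known}(a) to a regular element that commutes with $\kk$. Otherwise let $\kk'$ be the centre of $\kk$. By Theorem~\ref{crit}, we only need a shift family.

Let $S$ be the compact connected group corresponding to $\s$. Take a generic $a^0\in\s$ and put $\el=\g(a^0)$. The stabilizer of $a^0$ in $S$ is a maximal torus, and it acts trivially on $\el$. So the group
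\[
\Gamma=\{g\in S\mid\Ad_ga^0=\pm a^0\}
\]
acts on $\el$ through an automorphism of order at most two, which fixes $\kk'$. Every maximal abelian subalgebra of the fixed algebra $\el^\Gamma$ contains a regular element of $\el$ \cite[Ch.~X, Lemma 5.3]{He}. Hence there is $b^0\in\el^\Gamma$ that is regular in $\el$ and commutes with $\kk'$. Put
\[
b(a)=\int_S\langle a,\Ad_ga^0\rangle^{2k}\Ad_gb^0\,dg,\qquad a\in\s.
\]
This is a homogeneous $S$--equivariant polynomial map, so $b(a)\in\g(a)$. Its values commute with $\kk'$.

For $a=a^0$ and $k\to\infty$, the normalized weight in the integral concentrates on $\Gamma$. So a positive multiple of $b(a^0)$ tends to $b^0$. Fix $k$ so large that $b(a^0)$ is regular in $\el$. Then $b(a)$ is regular in $\g(a)$ for generic $a$. Consider the coefficients of
\[
p_j(x+\lambda a),\qquad p_j\big(\pr_{\g(a)}x+\lambda b(a)\big),\qquad j=1,\dots,r.
\]
They are rational, $K$--invariant and homogeneous in $a$. By Theorem~\ref{known}(a) and Remark~\ref{restr}, the second group contains $\mathbf a(\g(a))=\mathbf m(\g(a),\kk')$ independent commuting functions. Theorem~\ref{known}(a) and Lemma~\ref{chain}, applied to $\kk'\subset\g(a)\subset\g$, now show that the two groups form a shift family.
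\end{proof}

\begin{example}
Let $\kk\cong\su(2)$ be a principal subalgebra of a simple $\g$ of rank at least three. Its nonzero elements are regular in $\g$, so the coefficients of $p_j(x+\lambda a)$ already form a shift family. Number the invariants so that $\phi_j=\pr_\kk\nabla p_j(x)$, $j=1,2,3$, are generically independent. For generic constants $c_j$, put
\[
a(x)=\frac{c_1[\phi_2,\phi_3]+c_2[\phi_3,\phi_1]+c_3[\phi_1,\phi_2]}{\langle\phi_1,[\phi_2,\phi_3]\rangle}.
\]
By Remark~\ref{explicit}, $|y|^2$ and the coefficients of $p_j(x+\lambda a(x))$ form a complete commutative set.

For $\g=\su(4)$, three of the nine shift integrals are frozen. The other six, with $|y|^2$ and $|a(x)|^2$, give the required $\mathbf m(\g,\kk)=8$ functions.
\end{example}

\begin{example}
The case of equality in Proposition~\ref{rank}(ii) covers the maximal subalgebras $A_1\subset G_2$, $A_2\subset E_6$ and $B_2\subset E_8$.
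\end{example}

\subsection{Tensor products}

\begin{theorem}\label{tens}
All pairs \eqref{tensor} with two nonzero semisimple factors are rationally integrable.
\end{theorem}

\begin{proof}
The case $\spp(1)\oplus\spp(1)=\so(4)$ is trivial. In all other cases $\g$ is simple. We choose a factor $\s$ to which Proposition~\ref{rank} applies. When the factors belong to the same series, we may assume $k\le l$:
\[
\begin{array}{lll}
\g=\su(kl): & \s=\su(k), & \dim\s=k^2-1\le kl-1;\\
\g=\so(kl): & \s=\so(k), & \dim\s=k(k-1)/2\le\lfloor kl/2\rfloor;\\
\g=\so(4kl): & \s=\spp(k), & \dim\s-\rank\s=2k^2\le2kl.
\end{array}
\]
For $\g=\spp(kl)$, take $\s=\so(l)$ if $l\le2k+1$, and $\s=\spp(k)$ otherwise. Then $\dim\s\le kl$. Let $\kk'$ be the other factor. It remains to construct a shift family.

Let $V_1$ and $V_2$ be the defining complex representations of $\s$ and $\kk'$. A generic $a\in\s$ has simple spectrum on $V_1$. Put $w=\sqrt{-1}\,a$ in the unitary case and $w=-a^2$ in the other cases. Let $z_1,\dots,z_t$ be the distinct eigenvalues of the Hermitian operator $w$, and let $\Pi_1,\dots,\Pi_t$ be its spectral projections.

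The centralizer $\el=\g(a)$ consists of the elements of $\g$ that are block diagonal with respect to the eigenlines of $a$. In the unitary case, $\el$ is the sum of $(\kk')^t$ and a centre. In the other cases, the invariant form pairs the eigenlines with opposite eigenvalues. So $\el$ has one summand $\uu(V_2)$ for each $z_i\ne0$, and one summand $\kk'$ if some $z_i=0$. In all cases,
\[
\h=\bigoplus_{i=1}^t\Pi_i\otimes\kk'=\sum_{j\ge0}w^j\otimes\kk'
\]
is a symmetric subalgebra of $\el$, and $\kk'$ is the diagonal of $\h\cong(\kk')^t$.

The projections $x_\el$ and $x_\h$ are rational and equivariant in $(x,a)$, and have degree zero in $a$. Define $L(\lambda)\in\kk'$ by
\[
\langle L(\lambda),\xi\rangle=\langle x,(\lambda-w)^{-1}\otimes\xi\rangle,\qquad\xi\in\kk'.
\]
Its residues at the points $z_i$ are the momenta of the $t$ summands of $\h$, as in Theorem~\ref{known}(c). Its coefficients at $\lambda=\infty$ are polynomial in $(x,a)$ and homogeneous in $a$. Take the coefficients of
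\[
p_j(x+\lambda a),\qquad p_j\big(x_\h+\lambda(x_\el-x_\h)\big),\qquad q_j(L(\lambda)),
\]
where the $q_j$ are basic invariants of $\kk'$. They are $K$--invariant and homogeneous in $a$. Apply Theorem~\ref{known}, Remark~\ref{restr} and Lemma~\ref{chain} to the chain $\kk'\subset\h\subset\el\subset\g$. We see that for generic $a$ these coefficients form a complete commutative set for $(\g,\kk')$. A sufficiently large finite subset is a shift family.
\end{proof}

\subsection{Subalgebras of the classical Lie algebras}

\begin{lemma}\label{sum}
Let $\kk\subset\h_1\oplus\dots\oplus\h_t$, and let $\kk_j$ be the projection of $\kk$ to $\h_j$. If all pairs $(\h_j,\kk_j)$ are rationally integrable, then so is $(\h_1\oplus\dots\oplus\h_t,\kk)$.
\end{lemma}

\begin{proof}
By induction we may take $t=2$. Write $\kk=\mathfrak n_1\oplus\mathfrak n_2\oplus\mathfrak d$, where $\mathfrak n_j=\kk\cap\h_j$ and $\mathfrak d$ is a complementary ideal. Then $\kk_j=\mathfrak n_j\oplus\mathfrak d_j$, where $\mathfrak d_j\cong\mathfrak d$ is the projection of $\mathfrak d$. Thus $\kk$ is the fixed algebra of the involution of $\kk_1\oplus\kk_2$ that exchanges $\mathfrak d_1$ and $\mathfrak d_2$. Now use Theorem~\ref{known}(b) and Lemma~\ref{chain}.
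\end{proof}

\begin{corollary}\label{su2}
If $\g$ is compact and $[\kk,\kk]\cong\su(2)$, then $(\g,\kk)$ is rationally integrable.
\end{corollary}

\begin{proof}
By Lemma~\ref{sum}, it is enough to treat the projections of $\kk$ to the centre and to the simple ideals of $\g$. The centre is a trivial case. The projection to a simple ideal is either the whole ideal or is covered by Theorem~\ref{small}.
\end{proof}

\begin{theorem}\label{classical}
Let $\g$ be $\uu(N)$, $\su(N)$, $\so(N)$ or $\spp(N)$, and let $\kk\subset\g$. Suppose that $(\g_W,\s)$ is rationally integrable for every simple ideal $\s\subset\kk$ and every nontrivial irreducible $\s$--submodule $W$ of the defining complex representation of $\g$. Then $(\g,\kk)$ is rationally integrable. The hypothesis holds if all these $W$ are admissible.
\end{theorem}

\begin{proof}
The last assertion follows from Theorem~\ref{small}. Note that $\g_W$ is simple, since no simple algebra has an irreducible orthogonal representation of dimension $2$ or $4$.

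\smallskip
\emph{Step 1.} Let $U$ be an irreducible complex $\kk$--submodule, and let $\kk_U$ be the image of $[\kk,\kk]$ in $\su(U)$. Then $U=W_1\otimes\dots\otimes W_t$, where the $W_j$ are nontrivial irreducible modules of distinct simple ideals. We show by induction on $t$ that $(\g_U,\kk_U)$ is rationally integrable. The same then holds for $(\su(U),\kk_U)$, since $\g_U$ is equal to $\su(U)$ or is a symmetric subalgebra of it.

The case $t=0$ is trivial, and $t=1$ is the hypothesis. For $t\ge2$, write $U=U_1\otimes U_2$ with $U_1=W_1$. If both factors are self-dual, use the chain
\[
\kk_U\subset\g_{U_1}\oplus\g_{U_2}\subset\g_U.
\]
Otherwise use $\kk_U\subset\su(U_1)\oplus\su(U_2)\subset\su(U)=\g_U$. In each chain, the first inclusion is covered by the induction hypothesis and the second by Theorem~\ref{tens}.

The centre of $\kk$ acts on $U$ by scalars. So $\uu(U)$ and the image of $\kk$ in it also form a rationally integrable pair.

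\smallskip
\emph{Step 2.} Let $\g$ be $\so(N)$, $\uu(N)$ or $\spp(N)$. Decompose $\R^N$, $\mathbb C^N$ or $\mathbb H^N$ orthogonally into $\kk$--submodules that are irreducible over $\R$, $\mathbb C$ or $\mathbb H$. The corresponding block diagonal subalgebra $\bigoplus\h_j$ is joined to $\g$ by a chain of symmetric pairs. By Lemmas~\ref{chain} and \ref{sum}, it is enough to treat one block.

If its complex representation is irreducible, Step 1 applies. Otherwise the block is real or quaternionic, and its complex representation is $U\oplus U^*$ with $U$ irreducible and isotropic. Then the image of $\kk$ lies in the symmetric subalgebra $\uu(U)\subset\h_j$, and Step 1 applies again.

For $\g=\su(N)$, apply the result to $\kk\oplus\uu(1)\subset\uu(N)$, and fix a generic value of the central coordinate.
\end{proof}

\begin{proof}[Proof of Main result~\ref{main2}]
Each pair $(\g_i,\g_{i-1})$ is rationally integrable, by Theorem~\ref{known}(b), Theorem~\ref{classical}, Theorem~\ref{small} or Corollary~\ref{su2}. Apply Lemma~\ref{chain}(ii).
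\end{proof}

Theorem~\ref{classical} reduces the rational problem for all subalgebras of the classical algebras to the pairs $(\g_W,\s)$ with $W$ inadmissible. For $\s=\su(3)$, for example, these are only $\su(3)\subset\su(6)$ and $\su(3)\subset\so(8)$. For such pairs Theorem~\ref{alg} gives algebraic integrals, and we leave the existence of rational ones open.

\end{document}
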